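\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Partf}{\mathrm{Part}_{\mathrm{fin}}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\fixg}{\mathrm{fix}_{\mathcal{G}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[How far Cantor's theorem may fail]{How far Cantor's theorem may fail for finitary partitions}
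\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\scrB(A)$ be the set of partitions of a set $A$ into finite blocks.
Shen showed that $\ZF$ does not rule out a surjection from an infinite set $A$ onto $\scrB(A)$.
We show that such a surjection may coexist with a finite-to-one function from $\scrB(A)$ to $A^2$.
The exponent $2$ is optimal: we prove in $\ZF$ that, for infinite $A$,
no function from $\scrB(A)$ to $A$, or even to $\omega\times A$, is finite-to-one.
We also show that each of the following is consistent with $\ZF$:
\begin{enumerate}
  \item For a given $k\geqslant1$, there is an infinite Dedekind finite set $A$
        such that $A^{k+1}$ maps onto the set of all partitions of $A^k$.
  \item Some infinite set has strictly fewer partitions into finitely many blocks
        than partitions into finite blocks.
\end{enumerate}
These results settle three questions of Shen.
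\end{abstract}

\subjclass[2020]{Primary 03E10; Secondary 03E25, 03E35}

\keywords{Cantor's theorem, finitary partition, finite-to-one function, permutation model, convex geometry}

\maketitle

\section{Introduction}
Cantor's theorem of 1891~\cite{Cantor} says that no set $A$ maps onto its power set $\scrP(A)$.
In $\ZF$, where the axiom of choice is not available, some natural strengthenings of it are provable and others are not.
For infinite $A$, Specker~\cite{Specker} excludes an injection from $\scrP(A)$ into $A^2$,
Forster~\cite{Forster} excludes a finite-to-one function from $\scrP(A)$ to $A$,
and Peng and Shen~\cite{PengShen} exclude a surjection from $\omega\times A$ onto $\scrP(A)$.
In the other direction, Peng, Shen and Wu~\cite{PSW} show that $A^2$ may map onto $\scrP(A)$,
and Shen and Yuan~\cite{ShenYuan} show that the set of permutations of $A$ may admit a finite-to-one function to $A$.

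Shen~\cite{Shen} studies these problems for the set $\scrB(A)$ of finitary partitions of $A$,
that is, partitions whose blocks are finite.
He constructs a model with an infinite set $A$ that maps onto $\scrB(A)$.
He also proves that there is no finite-to-one function from $\scrB(A)$ to any $A^n$,
provided that $A$ is infinite and either $\scrB(A)$ is Dedekind infinite
or $A$ has a finitary partition with no singleton block.
In his model $\scrB(A)$ is Dedekind infinite, so no such function exists there.
The paper ends with five questions~\cite[Question~5.1]{Shen}.
The second has been answered by Sonpanow and Vejjajiva~\cite{SV} and by Hu and Shen~\cite{HuShen}.
The first asks whether there can be a finite-to-one function from $\scrB(A)$ to $A$ with $A$ infinite.
The best previous result on it that we know is due to Hu and Shen~\cite{HuShen}:
no function from $\scrB(A)$ to $A^n$, or to the set of finite subsets of $A$,
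has fibres of bounded finite size. They leave the question itself open.

In this paper, we strengthen Shen's consistency theorem and determine exactly for which $n$
a finite-to-one function from $\scrB(A)$ to $A^n$ can exist. Our main results are the first two below.
\begin{enumerate}
  \item It is consistent with $\ZF$ that, for some infinite set $A$, there are both
        a surjection from $A$ onto $\scrB(A)$ and a finite-to-one function from $\scrB(A)$ to $A^2$.
        Moreover, $A$ can be linearly orderable and $\scrB(A)$ Dedekind finite (Theorem~\ref{thm:main}).
  \item $\ZF$ proves that, for every infinite set $A$, there is no finite-to-one function
        from $\scrB(A)$ to $\omega\times A$, and hence none to $A$ (Theorem~\ref{thm:zf}).
  \item For each $k\geqslant1$, it is consistent with $\ZF$ that, for some infinite Dedekind finite set $A$,
        the set of $(k+1)$-element subsets of $A$ maps onto the set of all partitions of $A^k$ (Theorem~\ref{thm:part}).
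  \item It is consistent with $\ZF$ that the set of finite partitions of some infinite set $A$
        is strictly smaller than $\scrB(A)$ (Theorem~\ref{thm:partf}).
\end{enumerate}
Result (2) answers Shen's first question negatively. Results (3) and (4) answer his fifth and fourth questions positively,
and the case $k=1$ of (3) implies the theorem of~\cite{PSW}. We do not settle his third question.

\section{Notation and preliminary results}
This section takes place in $\ZF$. Our notation follows~\cite{Shen},
and results of that paper are cited by their numbers in the arXiv version.
We write $|A|\leqslant|B|$ if $A$ injects into $B$, and $|A|<|B|$ if in addition there is no bijection between them.
A set is \emph{Dedekind infinite} if $\omega$ injects into it, and \emph{Dedekind finite} otherwise.
A function is \emph{finite-to-one} if each of its fibres is finite.

\begin{definition}
Let $A$ be a set.
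\begin{enumerate}
\item $\fin(A)$, $[A]^k$ and $\seq(A)$ consist of the finite subsets, the $k$-element subsets
      and the finite sequences of elements of $A$, respectively.
\item $\Part(A)$, $\Partf(A)$ and $\scrB(A)$ consist of all partitions of $A$,
      those with finitely many blocks, and those with finite blocks, respectively.
\end{enumerate}
\end{definition}

For a partition $P$, the block containing $x$ is $[x]_P$, the notation $x\sim_Py$ means $y\in[x]_P$,
and $\ns(P)$ is the set of blocks with more than one element.
If $R$ is a family of pairwise disjoint non-empty subsets of $A$, its \emph{completion}
is the partition $R\cup\{\{x\}\mid x\in A\setminus\bigcup R\}$.

The next two statements are Fact~2.18 and a special case of Corollary~4.14 of~\cite{Shen}.

\begin{fact}\label{f:inj}
If $A$ is infinite, then $|\fin(A)|\leqslant|\scrB(A)|$ and $|\scrP(A)|\leqslant|\Partf(A)|$.
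\end{fact}

\begin{theorem}[Shen]\label{t:shen}
If $\scrB(A)$ is Dedekind infinite, then no function from $\scrB(A)$ to $\seq(A)$ is finite-to-one.
\end{theorem}

We also need two simple facts. The second is essentially one direction of~\cite[Theorem~4.13]{Shen}.

\begin{fact}\label{f:union}
Suppose that $A$ is infinite and $\scrB(A)$ is Dedekind finite.
If $\langle E_n\mid n\in\omega\rangle$ is a sequence of finite subsets of $A$, then $\bigcup_{n\in\omega}E_n$ is finite.
\end{fact}
\begin{proof}
Otherwise the sets $E_0\cup\dots\cup E_n$, listed without repetition, would give an injection
from $\omega$ into $\fin(A)$, and so into $\scrB(A)$ by Fact~\ref{f:inj}.
\end{proof}

\begin{fact}\label{f:bdd}
Suppose that $\scrB(A)$ is Dedekind finite. If $P\in\scrB(A)$, then every function $r:A\to\omega$ is bounded on $\bigcup\ns(P)$.
\end{fact}
\begin{proof}
Let $R_n=\{B\in\ns(P)\mid\max r[B]=n\}$. If $r$ is unbounded on $\bigcup\ns(P)$, then infinitely many $R_n$ are non-empty.
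Their completions are pairwise distinct finitary partitions, so $\scrB(A)$ is Dedekind infinite.
\end{proof}

\section{Permutation models and consistency results}
For background on permutation models, see~\cite[Chap.~4]{Jech}. We start from a model of $\mathsf{ZFA}+\mathsf{AC}$
and a group $\mathcal{G}$ of permutations of the atoms, acting on all sets in the usual way.
For a set $E$ of atoms, $\fixg(E)$ is its pointwise stabilizer, and $E$ \emph{supports} $u$ if $\fixg(E)$ fixes $u$.
All three of our models consist of the objects that hereditarily have a finite support.

A partition of a finite power of the set of atoms lies in the model as soon as it has a finite support $E$,
since each block is then supported by $E$ together with the coordinates of any one of its members.
A function between $\mathcal{G}$-invariant sets of the model lies in the model if it commutes with $\mathcal{G}$.
The statements we establish concern only a fixed finite iterate of the power set operation over the atoms and $\omega$.
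They therefore transfer to $\ZF$ by the Jech--Sochor theorem~\cite[Theorem~6.1]{Jech}.

\subsection{A model with a surjection $A\to\scrB(A)$ and a finite-to-one function $\scrB(A)\to A^2$}
We shall equip the atoms with a closure operator such that every finite set lies in the closure of two of its points,
and such closures are finite. Enough symmetry will remain to force every finitary partition
to have only finitely many non-singleton blocks.

The idea of obtaining a finite-to-one function from a highly symmetric lattice with finite principal ideals
is due to Shen and Yuan~\cite{ShenYuan}, and that of letting atoms code partitions is due to Shen~\cite{Shen}.
Conditions (F1) and (F2) below define the convex geometries of~\cite{EJ}, for which Lemma~\ref{l:basic} is standard.
Condition (F3) makes the lattice of closed sets a $2$-ladder, a type of lattice studied by Ditor~\cite{Ditor}.

\begin{definition}
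A \emph{frame} is a finite set $X$ with a linear ordering $<$, a labelling $\ell:X\to\omega$,
and a family of subsets, called \emph{closed}, such that:
\begin{enumerate}[label=\upshape(F\arabic*)]
\item $\varnothing$ and $X$ are closed, and so is the intersection of any two closed sets;
\item for each closed $C\neq X$, there is an $x\in X\setminus C$ with $C\cup\{x\}$ closed;
\item for each closed $C$, the set $\ex(C)=\{x\in C\mid C\setminus\{x\}\text{ is closed}\}$ has at most two elements.
\end{enumerate}
The least closed superset of $S\subseteq X$ is denoted by $\cl(S)$.
\end{definition}

A \emph{full chain} from $C$ to $D$ is a sequence $C=C_0\subset\dots\subset C_m=D$
of closed sets in which each step adds exactly one point.

\begin{lemma}\label{l:basic}
Let $C$ be a closed subset of a frame $X$.
\begin{enumerate}[label=\upshape(\alph*)]
\item There is a full chain from $C$ to any closed $D\supseteq C$.
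\item $C=\cl(\ex(C))$, and $\ex(\cl(S))\subseteq S$ for every $S\subseteq X$.
\item If $x,y\in X$ are distinct and not both in $C$, then some closed superset of $C$ contains exactly one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (F2), there is a full chain from $C$ to $X$. Intersect its terms with $D$ and delete repetitions.

(b) If $\cl(\ex(C))\neq C$, then the last point added in a full chain from $\cl(\ex(C))$ to $C$
belongs to $\ex(C)$ but not to $\cl(\ex(C))$, which is absurd.
If $x\in\ex(\cl(S))\setminus S$, then $\cl(S)\setminus\{x\}$ is a closed superset of $S$ smaller than $\cl(S)$, which is also absurd.

(c) In a full chain from $C$ to $X$, take the first term that meets $\{x,y\}$.
\end{proof}

By (a), a closed set $Z\subseteq X$ is itself a frame, with the inherited ordering and labelling
and with those closed sets of $X$ that it contains. We call $Z$ a \emph{subframe} of $X$.
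The key point is that frames can be amalgamated without identifying points.

\begin{lemma}\label{l:amalg}
Let $X$ and $Y$ be frames such that $Z=X\cap Y$ is a common subframe of both.
Then $X\cup Y$ can be made into a frame of which $X$ and $Y$ are subframes.
\end{lemma}
\begin{proof}
Take the union of the two labellings and any linear ordering extending the two given ones.
Fix full chains
\[
Z=X_0\subset\dots\subset X_m=X\qquad\text{and}\qquad Z=Y_0\subset\dots\subset Y_n=Y.
\]
Declare a subset of $X\cup Y$ closed if it is closed in $X$, or is closed in $Y$,
or equals $X_i\cup Y_j$ for some $i\leqslant m$ and $j\leqslant n$.

A closed set of $Y$ contained in $X$ is closed in $Z$, hence in $X$.
Also, $X_i\cup Y_j\subseteq X$ only if $j=0$, and then $X_i\cup Y_j=X_i$.
So the closed sets contained in $X$ are exactly the original ones, and the same is true of $Y$.
It remains to verify the three conditions.

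(F1) The sets $X_i\cup Y_j$ are closed under intersection and include $X\cup Y$.
If $C$ is closed in $X$ and $D$ is closed in $Y$, then
\[
C\cap(X_i\cup Y_j)=C\cap X_i,\qquad D\cap(X_i\cup Y_j)=D\cap Y_j,
\]
and $C\cap D=(C\cap Z)\cap(D\cap Z)$. All three sets are closed.

(F2) A proper closed subset of $X$ can be enlarged by one point within $X$, and likewise for $Y$.
Every other closed set has the form $X_i\cup Y_j$. Unless it is $X\cup Y$, we can increase $i$ or $j$ by one.

(F3) Only the sets $C=X_i\cup Y_j$ with $i,j\geqslant1$ need attention.
Let $X_i\setminus X_{i-1}=\{x\}$ and $Y_j\setminus Y_{j-1}=\{y\}$, and suppose $w\in\ex(C)$.
If $C\setminus\{w\}\subseteq X$, then $w=y$, because $y\notin X$.
If $C\setminus\{w\}\subseteq Y$, then $w=x$ in the same way.
Otherwise $C\setminus\{w\}$ has the form $X_{i'}\cup Y_{j'}$, so $(i',j')$ is $(i-1,j)$ or $(i,j-1)$.
In every case $w\in\{x,y\}$.
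\end{proof}

We need one more way to enlarge a frame $X$. Given $j\in\omega$, add a new greatest point $a$ with label $j$,
and let $X\cup\{a\}$ be the only new closed set. The result is a frame, since $\ex(X\cup\{a\})=\{a\}$.
It has $X$ as a subframe, and $\cl(\{a\})=X\cup\{a\}$. We call it the \emph{$j$-cap} of $X$.

Regard a frame as a first-order structure with the relation $<$, a unary predicate for each label,
and binary functions $F_i$ ($i\in\omega$). Here $F_i(x,y)$ is the $i$-th element of $\cl(\{x,y\})$
in increasing order, or $x$ if there is no such element.
By Lemma~\ref{l:basic}(b) and (F3), each non-empty $S$ contains points $x,y$ with $\cl(S)=\cl(\{x,y\})$.
Hence the substructures of a frame are precisely its subframes.
There are countably many frames up to isomorphism. Lemma~\ref{l:amalg} gives the amalgamation property,
and also, with $Z=\varnothing$, the joint embedding property.
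Fra\"{\i}ss\'e's theorem~\cite[Theorem~7.1.2]{Hodges} therefore provides a countable structure $A$ such that:
\begin{itemize}
\item up to isomorphism, the finitely generated substructures of $A$ are exactly the frames;
\item each isomorphism between two of them extends to an automorphism of $A$.
\end{itemize}
We call these substructures the \emph{finite closed subsets} of $A$, and write $\cl(S)$ for the one generated by a finite set $S$.
The two properties imply that, if a finite closed $Z\subseteq A$ is a subframe of a frame $X$,
then $X$ embeds into $A$ by a map that is the identity on $Z$.
Caps show that $A$ is infinite.

Take $A$ as the set of atoms and its automorphism group as $\mathcal{G}$, and let $\mathcal{V}_1$ be the resulting model.
Every object of $\mathcal{V}_1$ has a finite closed support.

\begin{lemma}\label{l:orbit}
If $C\subseteq A$ is finite and closed and $x\in A\setminus C$, then the orbit of $x$ under $\fixg(C)$ is infinite.
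\end{lemma}
\begin{proof}
Suppose that this orbit $O$ is finite, and let $X=\cl(C\cup O)$.
Take a copy $Y$ of $X$ over $C$ with $X\cap Y=C$. Amalgamate $X$ and $Y$ by Lemma~\ref{l:amalg},
and embed the amalgam into $A$ over $X$. The resulting embedding of $X$ onto the image of $Y$
extends to some $\pi\in\fixg(C)$ with $\pi X\cap X=C$. Then $\pi x\notin X$, although $\pi x\in O$.
\end{proof}

\begin{lemma}\label{l:ns}
If a finite closed set $C$ supports a finitary partition $P$ of $A$, then $\bigcup\ns(P)\subseteq C$.
\end{lemma}
\begin{proof}
Otherwise there are distinct $x\sim_Py$ that are not both in $C$.
Apply Lemma~\ref{l:basic}(c) in the frame $\cl(C\cup\{x,y\})$ to obtain a finite closed $D\supseteq C$
containing exactly one of them, say $y$. The group $\fixg(D)$ fixes $P$ and $y$, so it fixes the finite set $[y]_P$.
But this set contains $x$, whose orbit under $\fixg(D)$ is infinite by Lemma~\ref{l:orbit}.
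\end{proof}

\begin{lemma}\label{l:V1}
In $\mathcal{V}_1$, the set $A$ is linearly orderable, $\scrB(A)$ is Dedekind finite, and there are
a surjection $\Phi$ from $A$ onto $\scrB(A)$ and a finite-to-one function $\Psi$ from $\scrB(A)$ to $A^2$.
\end{lemma}
\begin{proof}
The ordering $<$ has empty support. A support of an $\omega$-sequence of finitary partitions supports each term,
so by Lemma~\ref{l:ns} such a sequence has only finitely many distinct terms. Thus $\scrB(A)$ is Dedekind finite.

For each $n\in\omega$, fix a list $\langle Q_{n,j}\mid j\in\omega\rangle$, with repetitions, of all partitions of $n$.
Given $a\in A$, let $S=\cl(\{a\})\setminus\{a\}$ and $n=|S|$. Transfer $Q_{n,\ell(a)}$ to $S$
along the increasing bijection from $n$ onto $S$, and let $\Phi(a)$ be the completion of the result.
Then $\Phi$ commutes with $\mathcal{G}$, so $\Phi\in\mathcal{V}_1$.

Let $P\in\mathcal{V}_1$ be a finitary partition of $A$, and let $C$ be a finite closed support of $P$.
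By Lemma~\ref{l:ns}, $P$ is the completion of a partition of $C$.
Under the increasing bijection from $n=|C|$ onto $C$, that partition corresponds to some $Q_{n,j}$.
Embedding the $j$-cap of $C$ into $A$ over $C$ gives an atom $a\notin C$ with $\cl(\{a\})=C\cup\{a\}$ and $\ell(a)=j$.
Hence $\Phi(a)=P$, and $\Phi$ is surjective.

By Lemma~\ref{l:ns} again, $\bigcup\ns(P)$ is finite. Let $C_P$ be its closure, fix $a_0\in A$, and define
\[
\Psi(P)=
\begin{cases}
(\min\ex(C_P),\max\ex(C_P)) & \text{if $C_P\neq\varnothing$,}\\
(a_0,a_0)                   & \text{otherwise.}
\end{cases}
\]
The function $\Psi$ is supported by $\{a_0\}$. If $\Psi(P)=(x,y)$, then (F3) and Lemma~\ref{l:basic}(b) give
$\bigcup\ns(P)\subseteq\cl(\{x,y\})$. As $\cl(\{x,y\})$ is finite, only finitely many $P$ satisfy this inclusion.
\end{proof}

The map $P\mapsto\Phi^{-1}[\{P\}]$ is an injection from $\scrB(A)$ into $\scrP(A)$,
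and by Cantor's theorem there is no bijection between these sets.
Applying the Jech--Sochor theorem to Lemma~\ref{l:V1}, we obtain the following strengthening of~\cite[Theorem~3.3]{Shen}.

\begin{theorem}\label{thm:main}
It is consistent with $\ZF$ that some infinite set $A$ has all of the following properties:
\begin{enumerate}[label=\upshape(\roman*)]
\item there is a surjection from $A$ onto $\scrB(A)$, and $|\scrB(A)|<|\scrP(A)|$;
\item there is a finite-to-one function from $\scrB(A)$ to $A^2$;
\item $A$ is linearly orderable and $\scrB(A)$ is Dedekind finite.
\end{enumerate}
\end{theorem}

\subsection{A model with a surjection $[A]^{k+1}\to\Part(A^k)$}
Fix $k\geqslant1$. In this subsection, the ground model also satisfies the generalized continuum hypothesis.
From Peng, Shen and Wu~\cite{PSW} we borrow the idea of arranging the atoms in levels,
so that small sets of atoms on a high level code objects supported on lower levels.
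Unlike them, we use finite supports. The main task is to count the partitions with a given support.

\begin{definition}
A \emph{system} is a set $X$ with a \emph{level} function $\rho:X\to\omega$
and a function $h$ defined on a subset of $[X]^{k+1}$, whose members are called \emph{edges}.
For each edge $e$, with $m=\min\rho[e]$, we require that $h(e)=(s_e,\alpha_e)$, where
$s_e$ is a finite sequence of points of level less than $m$, and $\alpha_e<\omega_m$.

A set $Y\subseteq X$ is \emph{closed} if $\ran(s_e)\subseteq Y$ for every edge $e\subseteq Y$.
Closed sets $Y$ and $Y'$ are \emph{free over $Z$} if $Y\cap Y'=Z$ and each edge contained in $Y\cup Y'$
is contained in $Y$ or in $Y'$.
\end{definition}

A closed set is a system in its own right, called a \emph{subsystem},
and an \emph{embedding} is an isomorphism onto a subsystem. Again $\cl(S)$ is the least closed superset of $S$.
If $Y$ and $Y'$ are free over $Z$, then $Y\cup Y'$ is closed,
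and freeness persists when $Y'$ is replaced by a closed set between $Z$ and $Y'$.
Call a set \emph{small} if its cardinality is at most $\aleph_\omega$.

\begin{lemma}\label{l:cl}
In any system $X$, the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item Finite sets have finite closures, and small sets have small closures.
\item If the points of $E$ have level at most $n$ and $x\in X^k$,
      then $\alpha_e<\omega_n$ for every edge $e\subseteq\cl(E\cup\ran(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S_0=S$, and let $S_{i+1}$ be the union of $S_i$ and the sets $\ran(s_e)$ for edges $e\subseteq S_i$.
Then $\cl(S)=\bigcup_{i\in\omega}S_i$, which is small if $S$ is.
Suppose that $S$ is finite, with all levels at most $n$. Each $S_i$ is finite.
For $i\geqslant1$, a point of $S_{i+1}\setminus S_i$ comes from an edge that meets $S_i\setminus S_{i-1}$.
By induction, the points of $S_{i+1}\setminus S_i$ have level less than $n-i$. Hence $\cl(S)=S_n$.

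(b) Let $Y=\ran(x)\cup\{y\in X\mid\rho(y)\leqslant n\}$. An edge $e\subseteq Y$ has $k+1$ points,
so $\min\rho[e]\leqslant n$. Therefore $\alpha_e<\omega_n$ for all such edges, and $Y$ is closed.
It follows that $\cl(E\cup\ran(x))\subseteq Y$.
\end{proof}

\begin{lemma}\label{l:sat}
There is an infinite system $A$ with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $Z\subseteq Y$ be small closed subsets of $A$, and let $X$ be a small system having $Z$ as a subsystem.
      Then some embedding $j:X\to A$ is the identity on $Z$ and makes $j[X]$ and $Y$ free over $Z$.
\item Every isomorphism between small closed subsets of $A$ extends to an automorphism of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\aleph_{\omega+1}$, so that $\lambda^{\aleph_\omega}=\lambda$.
We build systems $A_\xi$ ($\xi<\lambda$) of cardinality at most $\lambda$, each a subsystem of the later ones.
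Start with $A_0=\varnothing$ and take unions at limits.

Given $A_\xi$, consider the pairs $(Z,X)$ in which $X$ is a small system and $Z$ is a subsystem of both $A_\xi$ and $X$.
Up to isomorphism over $Z$, there are at most $\lambda$ such pairs.
Choose representatives so that the sets $X\setminus Z$ are disjoint from each other and from $A_\xi$.
Let $A_{\xi+1}$ be the union of $A_\xi$ and the chosen systems $X$, with no further edges.
Then $A_\xi$ and each chosen $X$ are subsystems of $A_{\xi+1}$ and are free over the corresponding $Z$.

Let $A=\bigcup_{\xi<\lambda}A_\xi$. As $\lambda$ is regular, each small $Y\subseteq A$ lies in some $A_\xi$,
and (a) follows. In particular, $A$ is infinite.

Let $p:Z\to Z'$ be an isomorphism between small closed subsets, and let $a\in A$.
Identifying $Z$ with $Z'$ via $p$ and applying (a) to the small system $\cl(Z\cup\{a\})$,
we extend $p$ to an embedding of this system into $A$. The same applies to $p^{-1}$.
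Since $|A|\leqslant\lambda$, a back-and-forth construction of length $\lambda$, with unions at limits, proves (b).
\end{proof}

Take this system as the set of atoms and its automorphism group as $\mathcal{G}$, and let $\mathcal{V}_2$ be the resulting model.
Combining (a) and (b), for finite closed sets $X,Y,Z\subseteq A$ with $Z\subseteq X\cap Y$, we get
\begin{equation}\label{e:free}
\text{some $\pi\in\fixg(Z)$ makes $\pi X$ and $Y$ free over $Z$.}
\end{equation}
The next proof is a standard use of free amalgamation.

\begin{lemma}\label{l:supp}
If finite closed sets $X$ and $Y$ both support $u$, then so does $Z=X\cap Y$.
\end{lemma}
\begin{proof}
Let $W=\cl(X\cup Y)$. By \eqref{e:free}, choose $\sigma\in\fixg(X)$ with $\sigma W$ and $W$ free over $X$.
Then $\sigma u=u$. Moreover, $\sigma Y\cap W=\sigma Y\cap X=Z$ and $Y\cap\sigma W=Y\cap X=Z$.
An edge contained in $Y\cup\sigma Y$ lies in $W$ or in $\sigma W$, and hence in $Y$ or in $\sigma Y$.
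So $\sigma Y$ and $Y$ are free over $Z$.

We claim that $\tau u=u$ whenever $\tau\in\fixg(Z)$ makes $\tau Y$ and $Y$ free over $Z$.
Indeed, the map that is the identity on $Y$ and agrees with $\tau\sigma^{-1}$ on $\sigma Y$
is an isomorphism between the closed sets $Y\cup\sigma Y$ and $Y\cup\tau Y$. Extend it to $\theta\in\mathcal{G}$.
Then $\theta\in\fixg(Y)$, and $\tau$ agrees with $\theta\sigma$ on $Y$. Hence $\tau u=\theta\sigma u=u$.

Now let $\pi\in\fixg(Z)$ be arbitrary. By \eqref{e:free}, choose $\tau\in\fixg(Z)$
with $\tau Y$ and $\cl(Y\cup\pi Y)$ free over $Z$. The claim applies to both $\tau$ and $\pi^{-1}\tau$.
Thus $\tau u=u=\pi^{-1}\tau u$, and so $\pi u=u$.
\end{proof}

\begin{lemma}\label{l:count}
A finite set $E$ of atoms of level at most $n$ supports at most $\aleph_{n+1}$ partitions of $A^k$,
as counted in the ground model.
\end{lemma}
\begin{proof}
For $x\in A^k$, let $E_x=\cl(E\cup\ran(x))$. The group $\fixg(E)$ acts on the pairs $(x,s)$
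with $x\in A^k$ and $s\in\seq(E_x)$. Write $o(x,s)$ for the orbit of $(x,s)$.
By Lemma~\ref{l:sat}(b), this orbit is determined by the isomorphism type over $E$ of the system $E_x$ with $x$ and $s$ distinguished.
By Lemma~\ref{l:cl}, this system is finite and its ordinals $\alpha_e$ are below $\omega_n$.
So there are at most $\aleph_n$ orbits.

For a partition $P$ of $A^k$ supported by $E$, let
\[
T(P)=\{(o(x,s),o(y,s))\mid x\sim_Py\text{ and }\ran(s)=E_x\cap E_y\}.
\]
Since $2^{\aleph_n}=\aleph_{n+1}$, it is enough to show that $T$ is injective.

Suppose that $T(P)=T(Q)$ and $x\sim_Py$, and let $s$ enumerate $E_x\cap E_y$.
There are then $x'\sim_Qy'$, an enumeration $s'$ of $E_{x'}\cap E_{y'}$, and $\pi,\sigma\in\fixg(E)$ such that
\[
\pi(x',s')=(x,s)\qquad\text{and}\qquad\sigma(y',s')=(y,s).
\]
The block $B=[x']_Q=[y']_Q$ is supported by $E_{x'}$ and by $E_{y'}$, hence by $\ran(s')$, by Lemma~\ref{l:supp}.
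As $\pi$ and $\sigma$ agree on $\ran(s')$, we have $\pi B=\sigma B$.
This set is a block of $Q$ containing $x$ and $y$, so $x\sim_Qy$. By symmetry, $P=Q$.
\end{proof}

\begin{lemma}\label{l:V2}
In $\mathcal{V}_2$, the set $A$ is Dedekind finite and $[A]^{k+1}$ maps onto $\Part(A^k)$.
\end{lemma}
\begin{proof}
Let $Z$ be finite and closed and let $a\notin Z$. By \eqref{e:free} with $X=Y=\cl(Z\cup\{a\})$,
some element of $\fixg(Z)$ moves $a$. So $Z$ supports no injection from $\omega$ into $A$.

For $s\in\seq(A)$, let $n(s)$ be the least natural number that is at least as large as the level of every term of $s$.
In the ground model, choose one $s$ from each $\mathcal{G}$-orbit on $\seq(A)$.
By Lemma~\ref{l:count}, we can list the partitions of $A^k$ supported by $\ran(s)$, allowing repetitions,
as $P_{s,\alpha}$ ($\alpha<\omega_{n(s)+1}$). For all other $\alpha<\omega_\omega$, put $P_{s,\alpha}=\{A^k\}$.
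Extend the notation to all sequences by
\[
P_{\pi s,\alpha}=\pi P_{s,\alpha}\qquad(\pi\in\mathcal{G}).
\]
This is unambiguous because $\ran(s)$ supports $P_{s,\alpha}$.
Now, for every $s\in\seq(A)$, each partition supported by $\ran(s)$ equals $P_{s,\alpha}$ for some $\alpha<\omega_{n(s)+1}$.

For $e\in[A]^{k+1}$, let $\Phi(e)=P_{s_e,\alpha_e}$ if $e$ is an edge, and let $\Phi(e)=\{A^k\}$ otherwise.
Then $\Phi$ commutes with $\mathcal{G}$, so $\Phi\in\mathcal{V}_2$.

Let $P\in\mathcal{V}_2$ be a partition of $A^k$, let $s$ enumerate a finite closed support $E$ of $P$,
and take $\alpha<\omega_{n(s)+1}$ with $P=P_{s,\alpha}$.
Add to $E$ a set $e$ of $k+1$ new points of level $n(s)+1$, and make $e$ the only new edge, with $h(e)=(s,\alpha)$.
This gives a finite system having $E$ as a subsystem. By Lemma~\ref{l:sat}(a), it embeds into $A$ over $E$,
and $\Phi$ sends the image of $e$ to $P$.
\end{proof}

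By the Jech--Sochor theorem, Lemma~\ref{l:V2} yields the following.

\begin{theorem}\label{thm:part}
For each $k\geqslant1$, it is consistent with $\ZF$ that there is an infinite Dedekind finite set $A$
such that $[A]^{k+1}$, and hence $A^{k+1}$, maps onto $\Part(A^k)$.
\end{theorem}

The exponent $k+1$ cannot be lowered. By Fact~\ref{f:inj}, $\Part(A^k)$ maps onto $\scrP(A^k)$,
so Cantor's theorem forbids a surjection from $A^k$ onto $\Part(A^k)$.

\subsection{A model for $|\Partf(A)|<|\scrB(A)|$}
Let $W$ be a vector space of countably infinite dimension over the two-element field.
The set of atoms is a disjoint union $U=\bigcup_{n\in\omega}U_n$ of copies of $W$.
Let $\mathcal{G}$ consist of the permutations of $U$ that act on each $U_n$ as an invertible affine map,
and let $\mathcal{V}_3$ be the resulting model. In this subsection, $A=\omega\cup U$.

\begin{lemma}\label{l:cof}
Let $P\in\mathcal{V}_3$ be a finite partition of $A$. For each $n$, exactly one block of $P$ contains a cofinite subset of $U_n$.
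For all but finitely many $n$, this block contains all of $U_n$.
\end{lemma}
\begin{proof}
Let $E$ be a finite set supporting every block of $P$, and let $L_n$ be the affine span of $E\cap U_n$ in $U_n$.
Each $L_n$ is finite, and all but finitely many are empty.
Since $\fixg(E)$ is transitive on $U_n\setminus L_n$, this set lies in a single block.
\end{proof}

\begin{lemma}\label{l:V3}
In $\mathcal{V}_3$, $|\Partf(A)|<|\scrB(A)|$.
\end{lemma}
\begin{proof}
We first define an injection $f:\Partf(A)\to\scrB(A)$.
Fix pairwise distinct natural numbers $t$, $t_i$, $u_{ij}$, $v_{ij}$ ($i,j\in\omega$).
Given $P\in\Partf(A)$, let $B_{2n}$ be the block containing the number $n$,
and let $B_{2n+1}$ be the block containing a cofinite subset of $U_n$.
By Lemma~\ref{l:cof}, $Z=\bigcup_{n\in\omega}(U_n\setminus B_{2n+1})$ is finite.

The blocks that are not among the $B_i$ are subsets of $Z$.
Let $R$ be the set of the non-singleton ones, and let $S$ be the union of the singleton ones.
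Put $r=\{(i,j)\mid B_i=B_j\}$. Let $Z_i=Z\cap B_i$ if $B_i\neq B_j$ for all $j<i$, and let $Z_i=\varnothing$ otherwise.
Define $f(P)$ to be the completion of
\[
R\cup\{S\cup\{t\}\}\cup\{Z_i\cup\{t_i\}\mid i\in\omega\}\cup\{\{u_{ij},v_{ij}\}\mid(i,j)\in r\}.
\]
This is a finitary partition of $A$, and $f$ commutes with $\mathcal{G}$.

From $f(P)$ we can read off $S$, the sets $Z_i$ and $r$. We also recover $R$, as the set of non-singleton blocks disjoint from $\omega$.
These determine $Z=S\cup\bigcup R\cup\bigcup_iZ_i$ and then
\[
B_i=\{n\mid(i,2n)\in r\}\cup\bigcup_{(i,2n+1)\in r}(U_n\setminus Z)\cup\bigcup_{(i,j)\in r}Z_j.
\]
So $f(P)$ determines $P$.

Now suppose that $g\in\mathcal{V}_3$ is an injection from $\scrB(A)$ into $\Partf(A)$.
Choose $n$ such that $U_n$ is disjoint from a finite support of $g$, and identify $U_n$ with $W$.
The subgroup $\mathcal{H}$ of $\mathcal{G}$ that moves only points of $U_n$ fixes $g$.
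Take a non-zero $v\in W$, and let $M$ be the completion of $\{\{x,x+v\}\mid x\in U_n\}$.
It is supported by $\{0,v\}\subseteq U_n$, so $M\in\mathcal{V}_3$.

The translations of $U_n$ fix $M$. They therefore fix $g(M)$, and also its unique block containing a cofinite subset of $U_n$.
As they act transitively on $U_n$, that block contains $U_n$. Consequently, all of $\mathcal{H}$ fixes $g(M)$.
But a linear map in $\mathcal{H}$ that moves $v$ also moves $M$, contrary to the injectivity of $g$.
\end{proof}

A last application of the Jech--Sochor theorem gives the next result.

\begin{theorem}\label{thm:partf}
It is consistent with $\ZF$ that $|\Partf(A)|<|\scrB(A)|$ for some infinite set $A$.
\end{theorem}

\section{Theorems in $\ZF$}
We now show that $A^2$ cannot be replaced by $A$ in Theorem~\ref{thm:main}(ii).
In view of Theorem~\ref{t:shen}, the case to be treated is that in which $\scrB(A)$ is Dedekind finite.

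\begin{lemma}\label{l:key}
If $A$ is infinite and $\scrB(A)$ is Dedekind finite, then there is no finite-to-one function from $\fin(A)$ to $A$.
\end{lemma}
\begin{proof}
Suppose that $f:\fin(A)\to A$ is finite-to-one. For $x\in A$, let
\[
D(x)=\bigcup\{E\in\fin(A)\mid f(E)=x\}.
\]
This set is finite; let $r(x)=|D(x)|$.
Since $E\subseteq D(f(E))$ for every $E\in\fin(A)$, the function $r:A\to\omega$ is unbounded.

For $e\in A$, define $g_e:A\to A$ by $g_e(x)=f(\{x,e\})$. This function is finite-to-one.
Consider the graph on $A$ that joins each $x$ to $g_e(x)$.
Every vertex has finitely many neighbours, so every ball of finite radius is finite.
The connected component of a vertex is the union of the $\omega$-sequence of balls around it,
and so is finite by Fact~\ref{f:union}. Thus the components form a finitary partition $P_e$ of $A$.

If $g_e(x)\neq x$, then $x\in\bigcup\ns(P_e)$. By Fact~\ref{f:bdd}, $r$ is bounded on this set.
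Hence there is a least $b(e)\in\omega$ such that $g_e(x)=x$ whenever $r(x)\geqslant b(e)$.
The equation $g_e(x)=x$ says that $f(\{x,e\})=x$, which implies $e\in D(x)$. We have shown that, for all $e,x\in A$,
\begin{equation}\label{e:dom}
r(x)\geqslant b(e)\quad\text{implies}\quad e\in D(x).
\end{equation}

Let $A_n=\{e\in A\mid b(e)\leqslant n\}$. For each $n$, some $x$ satisfies $r(x)\geqslant n$,
and then $A_n\subseteq D(x)$ by \eqref{e:dom}. So each $A_n$ is finite.
By Fact~\ref{f:union}, $A=\bigcup_{n\in\omega}A_n$ is finite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:zf}
For every infinite set $A$, there is no finite-to-one function from $\scrB(A)$ to $\omega\times A$.
In particular, there is none from $\scrB(A)$ to $A$.
\end{theorem}
\begin{proof}
Suppose that there is a finite-to-one function from $\scrB(A)$ to $\omega\times A$.
Sending $(n,x)$ to the constant sequence of length $n+1$ with value $x$ injects $\omega\times A$ into $\seq(A)$.
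So $\scrB(A)$ is Dedekind finite, by Theorem~\ref{t:shen}.

By Fact~\ref{f:inj}, there is a finite-to-one function $g:\fin(A)\to\omega\times A$.
Let $f(E)$ be the second coordinate of $g(E)$, and fix $x\in A$.
For each $n$, the set $\bigcup g^{-1}[\{(n,x)\}]$ is finite. By Fact~\ref{f:union}, the union of these sets is finite.
Every $E$ with $f(E)=x$ is a subset of this union, so there are only finitely many such $E$.
Thus $f$ is finite-to-one, which contradicts Lemma~\ref{l:key}.
\end{proof}

For non-empty $A$, the set $A^m$ injects into $A^n$ whenever $m\leqslant n$.
Theorems~\ref{thm:main} and~\ref{thm:zf} therefore show exactly when the hypothesis
of a finitary partition without singleton blocks can be removed from~\cite[Theorem~4.22]{Shen}.

\begin{corollary}
Assume that $\ZF$ is consistent, and let $n$ be a natural number.
The statement ``for every infinite set $A$, there is no finite-to-one function from $\scrB(A)$ to $A^n$''
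is provable in $\ZF$ if and only if $n\leqslant1$.
\end{corollary}

\section{An open question}
Of the five parts of~\cite[Question~5.1]{Shen}, the third is the only one for which we know no answer.

\begin{question}[Shen]
Does $\ZF$ prove that, for every infinite set $A$, there is no bijection between $\scrB(A)$
and the set of injective finite sequences of elements of $A$?
\end{question}

\end{document}
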